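# Solvable Weighted Automata and Full Weighted First-Order Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** The syntactic monoid of a regular language tells whether the language is first-order definable. We prove a theorem of this kind for weighted automata over any field of characteristic zero and for full weighted first-order logic, where sums and products nest freely. A recognizable series is definable if and only if the groups attached to its minimal automaton are solvable and its eigenvalues are radicals of a prescribed kind. Over $\mathbb C$ only the first condition remains. Over $\mathbb Q$ only the second remains: every eigenvalue must become rational after repeated squaring. For automata with rational weights, definability over each of $\mathbb Q$, $\mathbb R$ and $\mathbb C$ is PSPACE-complete. Moreover, an automaton with integer weights can be evaluated in $\mathsf{TC}^0$ if it is definable over $\mathbb C$, and is $\mathsf{NC}^1$-hard to evaluate otherwise.

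## 1 Introduction

A regular language is first-order definable exactly when its syntactic monoid is aperiodic [25, 17]. Since this criterion concerns a canonical object, it yields both an algorithm and a method for proving inexpressibility. This paper gives such a criterion for weighted automata over fields.

Droste and Gastin [11] introduced weighted logics by reading existential quantifiers as sums and universal quantifiers as products. In [12] they showed that a restricted first-order logic, where products apply only to step formulas, has the power of aperiodic polynomially ambiguous weighted automata. They asked for a characterization of the logic with unrestricted products, and whether first-order definability can be decided. Nevatia and Monmege [20] showed that the full logic corresponds to a class of nested two-way automata. This leaves the question answered by Schützenberger in the Boolean case: *which weighted automata compute first-order definable functions?*

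We settle this question for the full logic, denoted WFO, over every field $K$ of characteristic zero. Let $\pi$ be the set of primes $\ell$ such that $K$ contains a primitive $\ell$-th root of unity. It always contains $2$. A *$\pi$-number* is a product of primes from $\pi$. An element $\lambda\in\overline K$ is a *$\pi$-radical* if $\lambda^n\in K$ for some $\pi$-number $n$.

Let $S$ be a monoid of $d\times d$ matrices over $K$. Write an element $e\in S$ of rank $r\ge1$ as $e=PQ$, with $P$ of size $d\times r$ and $Q$ of size $r\times d$. The *local group* at $e$ is the group generated by the invertible matrices of the form $QsP$ with $s\in S$. We call $S$ *$K$-solvable* if

- **(S1)** all its local groups are solvable, and
- **(S2)** all eigenvalues of its elements are $\pi$-radicals.

**Theorem 1.** *Let $K$ be a field of characteristic zero, let $f\colon\Sigma^*\to K$ be recognizable, and let $S$ be the matrix monoid of its minimal weighted automaton. The following are equivalent.*

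1. *$f$ is definable in WFO over $K$.*
2. *$S$ is $K$-solvable.*
3. *The values of $f$ lie in a finitely generated subring $R$ of $K$ such that, for every homomorphism $h$ from $R$ to a finite field, $h\circ f$ is definable in WFO over that field.*

**Theorem 2.** *Let $K$ be $\mathbb Q$, $\mathbb R$ or $\mathbb C$. It is PSPACE-complete to decide whether a given automaton with rational weights is equivalent to a WFO sentence over $K$.*

**Theorem 3.** *Let $f\colon\Sigma^*\to\mathbb Z$ be recognizable. If $f$ is definable in WFO over $\mathbb C$, then it is computable in DLOGTIME-uniform $\mathsf{TC}^0$. Otherwise, for some prime $p$ and some $i$, the language $\{w\mid f(w)\equiv i \bmod p\}$ is $\mathsf{NC}^1$-complete.*

Thus, unless $\mathsf{TC}^0=\mathsf{NC}^1$, first-order logic describes exactly the integer-weighted automata that threshold circuits can evaluate in constant depth. Table 1 lists the main cases of Theorem 1.

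| weights | criterion for first-order definability | reference |
|---|---|---|
| Boolean | all groups are trivial | [25, 17] |
| $\mathbb Q$ | every eigenvalue has a rational $2^k$-th power for some $k$ | Cor. 23 |
| $\mathbb R$ | (S1), and every eigenvalue has a real $2^k$-th power for some $k$ | Thm. 1 |
| $\mathbb C$ | (S1) | Thm. 1 |

*Table 1: Criteria for definability.*

The construction of [12] guesses the boundedly many positions where a run changes component. It does not apply here, because definable series can be inherently exponentially ambiguous (Example 27). The classical inductions on the size of a monoid do not apply either, because $S$ is infinite. We use induction on rank, repeatedly grouping letters into blocks. The obstacle is that the logic has neither division nor zero tests. Even to multiply matrices of rank one, we have to split each into a column and a row with definable entries. The main step of the proof shows that, at every level, the entries of the block matrices lie in a *unique factorization domain of definable functions*.

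For the converse, we reduce a sentence modulo maximal ideals, where it becomes a formula with modular quantifiers. Chebotarev's theorem then transfers the resulting restrictions back to $K$.

**Related work.** The Boolean model for Theorem 1 is the theorem of Straubing, Thérien and Thomas [29] on modular quantifiers, which we use in both directions. Colcombet, Douéneau-Tabot and Lopez [10] decided a form of first-order definability, without product quantifiers, for integer series of polynomial growth, and gave an eigenvalue criterion for it. Ten Cate and Gastin [8] proved Kamp theorems for the restricted logic of [12].

Bell and Smertnig [3] decided whether a weighted automaton over a field has an unambiguous equivalent. For invertible transition matrices, Puch and Smertnig [23] characterized polynomial ambiguity by spectral conditions closely tied to virtual solvability. König and Lohrey [15] placed the word problems of finitely generated solvable linear groups in $\mathsf{TC}^0$. These last two results concern groups, whereas our difficulty comes from singular matrices.

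Local groups are a form of Schützenberger groups, familiar from the theory of matrix semigroups [22]. Induction along a graph of rank-preserving products appears in [14, 7]. The graded ring that gives us unique factorization adapts the constructions of Rees algebras and Cox rings, cf. [4].

## 2 Preliminaries

We keep $K$ and $\pi$ as above. Tensor products are over $K$, and matrices act on row vectors. A finite group is a *$\pi$-group* if its order is a $\pi$-number.

We use standard facts on linear algebraic groups [28]. The Zariski closure $G$ in $\mathrm{GL}_r(\overline K)$ of a nonempty semigroup $\Gamma\subseteq\mathrm{GL}_r(K)$ is a group. It is solvable if and only if $\Gamma$ generates a solvable group. Its irreducible components are the finitely many cosets of the identity component $G^\circ$. For each component $c$, the set $\Gamma\cap c$ is dense in $c$. So $c$ is defined over $K$, and we write $K[c]$ for its coordinate ring.

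We also need four known theorems.

**Theorem 4** ([29]). *Let $\mathcal P$ be a set of primes. A language is definable in first-order logic with quantifiers counting modulo products of primes from $\mathcal P$ if and only if it is recognized by a finite monoid whose groups are solvable $\mathcal P$-groups.*

**Theorem 5** (Zassenhaus; see [21] for the bound). *Over any field, solvable subgroups of $\mathrm{GL}_r$ have derived length at most $k(r)=O(1+\log r)$, with $k(r)$ independent of the field.*

**Theorem 6** (Chebotarev's theorem for finitely generated rings [26]). *Let $\varphi$ be an automorphism of finite order of a finitely generated field of characteristic zero, and let $R'$ be a finitely generated $\varphi$-stable subring. There are a prime power $q$ and a homomorphism $h\colon R'\to\overline{\mathbb F}_q$ such that $h(\varphi x)=h(x)^q$ for all $x\in R'$.*

We abbreviate unique factorization domain by UFD.

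**Theorem 7** (Nagata's criterion [18]). *Let $p_1,\dots,p_m$ be prime elements of a domain $B$, such that no nonzero element is divisible by all powers of some $p_i$. If $B[1/p_1\cdots p_m]$ is a UFD, then so is $B$.*

A *function domain* is a pair $(X,A)$, where $X$ is a nonempty set and $A$ is a $K$-subalgebra of $K^X$ without zero divisors. Finitely many nonzero elements of $A$ are thus simultaneously nonzero at some point.

**Lemma 8.** *Let $(X,A)$ be a function domain and $D$ a commutative $K$-algebra. The natural map $A\otimes D\to D^X$ is injective. If $D$ is a domain, so is $A\otimes D$. An element $p\in D$ divides $F\in A\otimes D$ if and only if it divides $F(x)$ for all $x\in X$. Primes of $D$ remain prime in $A\otimes D$.*

*Proof.* Expand $F$ in a $K$-basis of $D$, with coefficients in $A$. Then $F(x)=0$ if and only if all coefficients vanish at $x$, which gives injectivity. If $F,F'\ne0$, choose $x$ where a coefficient of each is nonzero. When $D$ is a domain, $F(x)F'(x)\neq0$. For the last two statements, apply the first two to $D/pD$. ∎

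A *chart* is a function domain $(X,A)$ such that $A$ is a UFD and $A[1/s]\cong K[z_1,\dots,z_m][1/s']$ for some $m$ and some nonzero $s,s'$. A single point, with $A=K$, is a chart.

**Lemma 9.** *If $(X,A)$ and $(X',A')$ are charts, so is $(X\times X',A\otimes A')$.*

*Proof.* By Lemma 8 this is a function domain in which the prime factors of $s$ remain prime. Since $A\otimes A'$ is a free $A$-module, each of them divides a nonzero element only finitely often. Inverting them gives $A'[z_1,\dots,z_m][1/s']$, a UFD, so Theorem 7 applies. The condition on localizations is clearly preserved. ∎

## 3 Weighted Automata

A weighted automaton of dimension $d$ consists of a row vector $\alpha$, a morphism $\mu\colon\Sigma^*\to K^{d\times d}$ and a column vector $\beta$. It computes the *recognizable* series $f(w)=\alpha\mu(w)\beta$.

An automaton of minimal dimension is unique up to a change of basis, and stays minimal over extension fields. Over $\mathbb Q$ it can be computed in polynomial time. In a minimal automaton, each entry of $\mu(w)$ is a linear combination of functions $w\mapsto f(uwv)$ with $u,v$ fixed. See [6].

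Let $S$ be a matrix monoid and let $e=PQ\in S$ have rank $r\ge1$. We put
$$\Gamma_e=\{QsP\mid s\in S\}\cap\mathrm{GL}_r(K).$$
This is a possibly empty semigroup, since $(QsP)(Qs'P)=Q(ses')P$. It generates the local group at $e$, and changing the factorization of $e$ only conjugates it. The eigenvalues of an element $QsP\in\Gamma_e$ are eigenvalues of $se\in S$.

**Lemma 10.** *Let $\Gamma\subseteq\mathrm{GL}_r(K)$ be a nonempty semigroup with entries in a finitely generated field and with Zariski closure $G$. Suppose that all eigenvalues of its elements are $\pi$-radicals.*

1. *There is a single $\pi$-number $n$ with $\lambda^n\in K$ for all these eigenvalues.*
2. *If $G^\circ$ is solvable, then $G^\circ$ stabilizes a complete flag of subspaces of $K^r$, the quotient $G/G^\circ$ is a $\pi$-group, and for each component $c$ we have $K[c]\cong K[y_1^{\pm1},\dots,y_a^{\pm1},z_1,\dots,z_b]$ for some $a,b$.*

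*Proof.* 1. Let $\lambda'$ be a conjugate over $K$ of an eigenvalue $\lambda$. Then $\lambda'/\lambda$ is a root of unity whose order is a $\pi$-number. It has degree at most $r^2$ over the given finitely generated field, and there are only finitely many such roots of unity. Let $n$ be the least common multiple of the orders that occur.

2. By the Lie–Kolchin theorem, $G^\circ$ is triangularizable over $\overline K$. Let $\chi_1,\dots,\chi_r$ be its diagonal characters, and let $\chi_i'$ be a Galois conjugate of $\chi_i$ over $K$. Then $(\chi_i'/\chi_i)^n=1$ on the dense set $\Gamma\cap G^\circ$. As $G^\circ$ is connected, $\chi_i'=\chi_i$. So the $\chi_i$ take values in $K$ on $\Gamma\cap G^\circ$. The linear equations for a common eigenvector therefore have coefficients in $K$, and hence a nonzero solution in $K^r$. Passing to the quotient and repeating gives the flag.

In characteristic zero, a connected group triangular over $K$ is the semidirect product of a split torus and a unipotent group. The latter is an affine space as a $K$-variety. Each component is a translate of $G^\circ$ by a $K$-point, so $K[c]$ has the stated form.

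Finally, let $\gamma\in\Gamma$. The eigenvalues of $\gamma^n$ generate a subgroup of $K^\times$ whose torsion part has order a $\pi$-number $m$. The eigenvalues of $\gamma^{nm}$ generate a torsion-free group, so the Zariski closure of $\langle\gamma^{nm}\rangle$ is connected. Hence $\gamma^{nm}\in G^\circ$. Since $\Gamma$ meets every component, $G/G^\circ$ is a $\pi$-group. ∎

## 4 Weighted First-Order Logic

The formulas of WFO over a field are given by
$$\Phi::=k\ \mid\ \varphi\,?\,\Phi:\Phi\ \mid\ \Phi+\Phi\ \mid\ \Phi\cdot\Phi\ \mid\ \textstyle\sum_i\Phi\ \mid\ \prod_i\Phi .$$
Here $k$ is a field element, $i$ is a position variable, and $\varphi$ is a Boolean first-order formula over the order and the letter predicates. The second construct is if-then-else. Sums and products range over the positions of the input word. This is the logic of [20], interpreted in a field. *Definable* will mean definable in WFO.

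Our induction needs infinite alphabets. A *charted alphabet* is a disjoint union $X=\bigsqcup_{t\in T}X_t$ of finitely many charts $(X_t,A_t)$. The letters in $X_t$ have *type* $t$. Over such an alphabet, Boolean formulas see only the types. For each $a\in A_t$ there is also an atomic formula $a(i)$. Its value is $a(x)$ if position $i$ carries a letter $x\in X_t$, and $0$ otherwise. For a finite alphabet, viewed as a union of points, this adds nothing.

For a type word $\theta=t_1\cdots t_n$, the words of type $\theta$ form a chart $(X_\theta,A_\theta)$ with $A_\theta=A_{t_1}\otimes\cdots\otimes A_{t_n}$. A function $F$ on a union of sets $X_\theta$ is *polynomial* if each restriction $F_\theta$ lies in $A_\theta$. A *fraction* on such a union is a family of elements $F_\theta\in\operatorname{Frac}(A_\theta)$. A function on a set of words is called definable if its extension by $0$ is.

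A property of type words, possibly with marked positions, is *$\pi$-definable* if it is expressible in first-order logic with quantifiers counting modulo $\pi$-numbers.

**Lemma 11.**

1. *The characteristic function of a $\pi$-definable property is definable.*
2. *Suppose that words over $X$ are cut into blocks at $\pi$-definable positions, and that each block is mapped to a letter of a charted alphabet $X'$. Suppose that the type of this letter is $\pi$-definable, and that the value at this letter of each atomic function of $X'$ is definable from the endpoints of the block. Then every definable function of the resulting word over $X'$ is a definable function of the original word.*

*Proof.* 1. For formulas with values in $\{0,1\}$, negation is $1-\Phi$, and conjunction and universal quantification are products. If $m$ is a $\pi$-number, counting modulo $m$ reduces to nested counting modulo its prime factors. For $\ell\in\pi$ and a primitive $\ell$-th root of unity $\zeta\in K$, the formula
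$$\frac1\ell\sum_{j=0}^{\ell-1}\zeta^{-jk}\prod_i\bigl(1+(\zeta^j-1)\Phi\bigr)$$
tests whether the number of positions with $\Phi=1$ is congruent to $k$ modulo $\ell$.

2. Represent each block by its first position, relativize all quantifiers to these positions, and substitute the given definitions for the atomic formulas. ∎

## 5 Flat Weighted Automata

We next introduce a class of definable functions that is closed under certain exact divisions.

A *frame* is a finite directed graph, with parallel edges allowed but no self-loops, whose edges $e$ carry charts $(X_e,A_e)$. It has an initial vertex $\iota$ without incoming edges and a final vertex $\omega$ without outgoing edges. We regard the edges as types. A word is *accepted* if its type word is a path from $\iota$ to $\omega$.

An *automaton* on the frame assigns a finite-dimensional $K$-space $V_q$ to each vertex $q$. To each letter $x$ of an edge $e\colon q\to q'$ it assigns a linear map $\nu(x)\colon V_q\to V_{q'}$, whose entries, as functions of $x$, lie in $A_e$. With $\alpha\in V_\iota$ and a linear form $\beta$ on $V_\omega$, it computes $\alpha\nu(w)\beta$ on accepted words.

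The automaton is *$k$-flat* if there are filtrations $0=V_q^0\subseteq\cdots\subseteq V_q^m=V_q$, preserved by all $\nu(x)$, with the following property. For every word $u$ along a path of length $k$, the maps induced by $\nu(u)$ on the quotients $V^j/V^{j-1}$ have rank at most one. It is then also $(k+1)$-flat. A function is *flat* if it is computed by a $k$-flat automaton for some $k$.

Flat functions form a $K$-algebra. For sums, use direct sums and concatenate the filtrations. For products, use tensor products with the lexicographic filtration, whose quotients are tensor products of the original quotients.

**Lemma 12.** *Flat functions are definable.*

*Proof.* We may take $k$ to be a power of $2$. Cut the word into blocks $y_1,\dots,y_n$ of length $k$ and a remainder of bounded length. In bases adapted to the filtrations, $\nu(y)$ is block triangular. Its diagonal blocks $\nu_j(y)$ have rank at most one, with entries in a UFD $A_\theta$.

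Such a matrix factors over $A_\theta$ as a column times a row. Indeed, if it is nonzero, divide a nonzero row by the greatest common divisor of its entries. Every row is then an $A_\theta$-multiple of the result. Writing $\nu_j(y)=c_j(y)r_j(y)$, we obtain
$$\nu_j(y_a)\cdots\nu_j(y_b)=c_j(y_a)\Bigl(\prod_{a\le i<b}r_j(y_i)c_j(y_{i+1})\Bigr)r_j(y_b).\tag{1}$$
The factors of the middle product are scalars, so the entries of (1) are definable.

A block of $\nu(y_1\cdots y_n)$ is a sum over monotone sequences of block indices. Such a sequence changes its value fewer than $m$ times. We choose the positions of the changes by sum quantifiers, and use (1) between them. ∎

A *local product* is a fraction $\prod_{i<n}d_{e_ie_{i+1}}(x_i,x_{i+1})$ on accepted words $x_1\cdots x_n$. Here $e_i$ is the type of $x_i$, and each $d_{ee'}$ is a fixed nonzero element of $\operatorname{Frac}(A_e\otimes A_{e'})$.

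**Lemma 13.** *If $F$ is flat, $D$ is a local product and $FD$ is polynomial, then $FD$ is flat.*

*Proof.* We first multiply by the numerators of the $d_{ee'}$ and then divide by their denominators, treating one middle vertex at a time. All intermediate functions are polynomial. So we may assume that $d_{ee'}=1$ unless $e$ ends in a fixed vertex $q\notin\{\iota,\omega\}$, and that either all $d_{ee'}$ or all $1/d_{ee'}$ are polynomial.

Take a $k$-flat automaton for $F$. At each vertex, restrict to the span of the reachable vectors $\alpha\nu(u)$, and then factor out the vectors annihilated by all $\nu(v)\beta$. The quotients of the induced filtrations are subquotients of the old ones, so the automaton remains $k$-flat.

Let $y,z$ range over the letters of consecutive edges $e,e'$ through $q$. Now every entry of $\nu(y)\nu(z)$ is a linear combination of functions $F(uyzv)$ with $u,v$ fixed. It follows that
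$$M_{ee'}(y,z)=d_{ee'}(y,z)\,\nu(y)\nu(z)$$
is polynomial. This is clear when we multiply. When we divide, the polynomial $1/d_{ee'}$ divides each $F(uyzv)$, because $F=(FD)D^{-1}$. Also, $M_{ee'}$ preserves the filtrations.

Choose finite-dimensional subspaces $C_{e'}\subseteq A_{e'}$ such that all entries of $M_{ee'}$ lie in $A_e\otimes C_{e'}$. Replace $V_q$ by
$$\bigoplus_{e'\colon q\to q'}V_{q'}\otimes C_{e'},$$
with the filtration coming from the spaces $V_{q'}$. A letter $y$ of an edge $e$ into $q$ now sends a vector $v$ to the tuple of functions $z\mapsto vM_{ee'}(y,z)$. A letter $z$ of an edge $e'$ out of $q$ evaluates the $e'$-component at $z$. As $q$ has no self-loop, this defines an automaton, and it computes $FD$.

Every path of length $k+2$ contains a subpath of length at least $k$ with both endpoints different from $q$. On this subpath, the new matrix is the old one times a fraction. So the $2\times2$ minors of its diagonal blocks still vanish identically, and the new automaton is $(k+2)$-flat. ∎

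## 6 From Weighted Automata to Weighted FO

**Theorem 14.** *Let $S$ be a $K$-solvable matrix monoid with entries in a finitely generated field. Let $X$ be a charted alphabet and let $\mu\colon X\to S$ have polynomial entries. Then the entries of $\mu(x_1\cdots x_n)=\mu(x_1)\cdots\mu(x_n)$ are definable.*

An example explains the role of charts. Suppose that each block $a^nb$ of the input has the matrix
$$M(n)=\begin{pmatrix}n&1\\n^2&n\end{pmatrix}=\begin{pmatrix}1\\n\end{pmatrix}\begin{pmatrix}n&1\end{pmatrix}.$$
The blocks form a chart with algebra $K[n]$, and its elements are definable functions of the block. The factorization takes place in this algebra. By (1), the upper right entry of $M(n_1)\cdots M(n_k)$ is $\prod_{i<k}(n_i+n_{i+1})$, which is definable. To continue, we must treat a whole sequence of blocks as one letter, so we need a chart on such sequences. Proposition 15 provides it.

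Let $r\ge1$ be the largest rank of a matrix $\mu(x)$. Define a graph $H$ on the set $T$ of types, with an edge $s\to t$ if $\mu(x)\mu(y)$ has rank $r$ over $\operatorname{Frac}(A_s\otimes A_t)$. For a strongly connected component $C$ of $H$, a *$C$-word* is a nonempty word whose type word is a path in $C$.

**Proposition 15.** *The $C$-words of length at least $3$ can be partitioned into finitely many $\pi$-definable sets $W$, each with a fixed first and last type. For each $W$ there is a chart $(W\times(K^\times)^m,B)$ such that*

1. *$B$ contains the entries of $(w,\tau)\mapsto\mu(w)$, and*
2. *for every $b\in B$, the function $w\mapsto b(w,1,\dots,1)$ is definable.*

We first deduce the theorem.

*Proof of Theorem 14.* We use induction on $r$, for all charted alphabets at once. The case $r=0$ is trivial.

Cut the input between any two adjacent letters whose types do not form an edge inside a component of $H$. Call the resulting factors *pieces*. A piece of length at most $2$ is a point of a chart $X_\theta$. A longer piece $w$ gives the point $(w,1,\dots,1)$ of a chart from Proposition 15. So we have finitely many charts for pieces, each with a fixed first and last type.

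Fix a power of two $M>|T|$. Group the pieces into *batches* of $M$, leaving fewer than $M$ at the end. In each batch, some junction between pieces is not an edge of $H$. Otherwise the batch would visit $M$ different components.

Let $X'$ be the disjoint union of those products of $M$ piece charts in which some junction is not an edge of $H$. By Lemma 9 it is a charted alphabet. The product of the matrices of the pieces defines a polynomial map $\mu'\colon X'\to S$, and all its values have rank less than $r$.

By induction, products of $\mu'$ are definable over $X'$. The boundaries and types of the batches are $\pi$-definable. By Proposition 15(2), the atomic functions of $X'$ are definable on batches. So Lemma 11 gives the product over all batches. The matrices of the remaining pieces are definable by Proposition 15, and there are boundedly many of them. ∎

*Proof of Proposition 15.* We may assume that $C$ contains an edge. Recall that if the matrices $M_2$, $M_1M_2$ and $M_2M_3$ have rank $r$, then so does $M_1M_2M_3$. Hence $\mu$ has rank $r$ over $\operatorname{Frac}(A_\theta)$ for every path $\theta$ in $C$.

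**Coordinates.** Choose a $C$-word $w'ow''$ whose matrix has rank $r$, where $o$ is a letter and every type of $C$ occurs in both $w'$ and $w''$. For $t\in C$, let $b_t$ be the suffix of $w'$ after some letter of type $t$, and let $a_t$ be the prefix of $w''$ before some letter of type $t$. Write $\mu(o)=PQ$ with inner dimension $r$, and put
$$Q_t=Q\mu(a_t),\qquad P_t=\mu(b_t)P.$$
For a $C$-word $w$ with first type $s$ and last type $t$, define
$$g(w)=Q_s\,\mu(w)\,P_t,\qquad \delta(w)=\det g(w).$$
By the remark on ranks, $\delta_\theta\neq0$ for every path $\theta$ in $C$.

Let $\Gamma$ consist of the invertible matrices $Q\mu(u)P$ such that $ouo$ is a $C$-word. It is a subsemigroup of $\Gamma_{\mu(o)}$ and contains every invertible $g(w)$. Let $G$ be its Zariski closure. Since $S$ is $K$-solvable, $G$ is solvable and Lemma 10 applies.

For a letter $x$ of type $t$, a rank factorization of $\mu(x)$ over $\operatorname{Frac}(A_t)$ shows that $\mu(x)=\mu(x)P_t\,g(x)^{-1}Q_t\,\mu(x)$. For $w=x_1\cdots x_n$ this gives the identities of fractions
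$$\mu(w)=\mu(x_1)P_s\,g(x_1)^{-1}\;g(w)\;g(x_n)^{-1}Q_t\,\mu(x_n),\tag{2}$$
$$g(w)=g(x_1x_2)\,g(x_2)^{-1}\,g(x_2x_3)\cdots g(x_{n-1})^{-1}\,g(x_{n-1}x_n)\qquad(n\ge2).\tag{3}$$

For each path $\theta$, the map $g$ induces a homomorphism from $K[G]=\prod_cK[c]$ to the domain $A_\theta[1/\delta]$. It factors through exactly one $K[c]$. Thus $g(w)\in c$ for all $w\in X_\theta$ with $\delta(w)\neq0$. We call $(s,c,t)$ the *class* of $\theta$ and of its words, and denote it by $[\theta]$ or $[w]$. The empty word has a class of its own.

If $uv$ is a $C$-word, $u$ ends with $x$ and $v$ starts with $y$, then (3) gives
$$g(uv)=g(u)\,g(x)^{-1}g(xy)\,g(y)^{-1}g(v).\tag{4}$$
So $[uv]$ is determined by $[u]$ and $[v]$. By (3), the middle entry of a class is a product in $G/G^\circ$ of factors determined by adjacent types. This is a solvable $\pi$-group, so classes are $\pi$-definable by Theorem 4.

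Let $W_\sigma$ be the set of $C$-words of class $\sigma$. Fix an occurring class $\sigma=(s,c,t)$, and let $W$ consist of the words of length at least $3$ in $W_\sigma$. These sets $W$ form the required partition. Put
$$E_\sigma=A_s[1/\delta]\otimes K[c]\otimes A_t[1/\delta].$$
By Lemmas 9 and 10, this is a UFD. Evaluation at $(x_1,g(w),x_n)$ turns each of its elements into a fraction on $W_\sigma$.

**Claim 16.** *Let $F\in E_\sigma$ be nonzero, let $\eta$ be a path in $C$ starting at $s$, and let $\eta'$ be one ending at $t$. Then $F_\theta\ne0$ for some $\theta$ of class $\sigma$ and length at least $3$, with prefix $\eta$ and suffix $\eta'$.*

*Proof.* Choose $v\in X_\eta$, with first letter $x$, and $v'\in X_{\eta'}$, with last letter $y$, such that $\delta$ is nonzero on $v,v',x,y$ and $F(x,\cdot,y)$ is a nonzero element of $K[c]$. Let $t'$ be the last type of $v$ and $s'$ the first type of $v'$. The $C$-words $w=v\,b_{t'}\,o\,u\,o\,a_{s'}\,v'$ satisfy
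$$g(w)=g(v)\,\bigl(Q\mu(u)P\bigr)\,g(v').$$
The set $g(v)\Gamma g(v')$ is dense in $G$. So for some such $w$ we have $g(w)\in c$ and $F(x,g(w),y)\ne0$. Let $\theta$ be its type word. ∎

In particular, $E_\sigma$ embeds into the ring of fractions on $W_\sigma$. Let $R_\sigma$ be the algebra of functions on $W_\sigma$ generated by the entries of $\mu(w)$, by $A_s$ applied to the first letter, and by $A_t$ applied to the last letter. By (2) we have $R_\sigma\subseteq E_\sigma$, so $(W_\sigma,R_\sigma)$ is a function domain. The same holds for every class; for the class of the empty word we take the algebra $K$. Moreover,
$$E_\sigma=R_\sigma[1/\Delta],\qquad\text{where }\Delta(w)=\delta(x_1)\,\delta(w)\,\delta(x_n).$$
For $n\geq2$, identity (3) gives
$$\Delta(w)=\delta(x_1)\,\delta(x_n)\prod_{i<n}\delta(x_ix_{i+1})\prod_{1<i<n}\delta(x_i)^{-1}.\tag{5}$$
We have found a UFD, but its elements have denominators. We now remove them while keeping unique factorization.

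**Valuations.** For each path $\eta$ in $C$ consisting of one or two types, choose a finite set $\mathcal P_\eta$ of pairwise non-associated primes of $A_\eta$, subject to two conditions.

- No prime in $\mathcal P_{t_1t_2}$ is associated to a function of a single letter.
- Up to units, $\delta_{t_1}$ factors into primes from $\mathcal P_{t_1}$, and $\delta_{t_1t_2}$ factors into primes from $\mathcal P_{t_1}$ on the first letter, from $\mathcal P_{t_2}$ on the second, and from $\mathcal P_{t_1t_2}$.

This is possible by Lemmas 8 and 9.

A *site* of a path $\theta$ is a factorization $\theta=\theta'\eta\theta''$ together with a prime $p\in\mathcal P_\eta$. Its *kind* is $\kappa=([\theta'],\eta,p,[\theta''])$. Applying $p$ to the letters at the positions of $\eta$ gives a prime of $A_\theta$.

Different sites of $\theta$ give non-associated primes. To see this, suppose that two are associated, and assign values to all letters outside one of the two position sets. If the sets agree, the primes agree. Otherwise, doing this for a set not contained in the other makes its prime associated to a function of fewer letters, which is excluded.

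Let $\mathcal K$ be the finite set of kinds that occur in words of $W$.

**Claim 17.** *For each $\kappa\in\mathcal K$ there is a valuation $\operatorname{ord}_\kappa\colon E_\sigma\setminus\{0\}\to\mathbb Z$, nonnegative on $R_\sigma$, with the following property. At every site of kind $\kappa$ in a path $\theta$, the order of $F_\theta$ at the prime of the site is at least $\operatorname{ord}_\kappa F$.*

*Proof.* Let $\kappa=(\sigma',\eta,p,\sigma'')$. All words in $W_{\sigma'}X_\eta W_{\sigma''}$ have class $\sigma$. Restriction to these words gives a homomorphism
$$R_\sigma\longrightarrow R_{\sigma'}\otimes A_\eta\otimes R_{\sigma''}.$$

It is injective. Indeed, let $F\neq0$ and take a site $\theta_0=\theta'\eta\theta''$ of kind $\kappa$ with $|\theta_0|\ge3$. One of $\theta',\theta''$ is nonempty, say $\theta''$; the other case is symmetric. Claim 16 gives a path $\theta=\theta'\eta\theta'''$ of class $\sigma$, with prefix $\theta_0$, such that $F_\theta\ne0$. The paths $\theta''$ and $\theta'''$ have the same first and last types. Cancelling in $G/G^\circ$ using (4) gives $[\theta''']=[\theta'']$. So the restriction of $F$ is nonzero.

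By Lemma 8, the target ring is a domain in which $p$ is prime. It is free over $A_\eta$, so $p$ divides each nonzero element finitely often. Let $\operatorname{ord}_\kappa$ be the resulting $p$-adic valuation on $R_\sigma$, extended to $E_\sigma$.

For $F\in R_\sigma$, Lemma 8 shows that $\operatorname{ord}_\kappa F$ is the minimum of the orders of the $F_\theta$ at all sites of kind $\kappa$. By (5), the order of $\Delta_\theta$ at a site depends only on $p$, on $\eta$, and on the types adjacent to $\eta$, if any. These data are determined by $\kappa$. Hence this order *equals* $\operatorname{ord}_\kappa\Delta$ at every site of kind $\kappa$. The required inequality therefore extends to $R_\sigma[1/\Delta]$. ∎

**The chart.** Take indeterminates $\tau=(\tau_\kappa)_{\kappa\in\mathcal K}$. Let $B$ be the subring of $E_\sigma[\tau^{\pm1}]$ spanned by the elements
$$F\,\tau^{-k}\qquad\text{with }k\in\mathbb Z^{\mathcal K}\text{ and }\operatorname{ord}_\kappa F\ge k_\kappa\text{ for all }\kappa.\tag{6}$$
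Let $D_\kappa(w)$ be the product of the primes of all sites of kind $\kappa$ in $w$. We interpret (6) as the function
$$(w,\tau)\longmapsto\Bigl(F\prod_\kappa D_\kappa^{-k_\kappa}\Bigr)(w)\cdot\tau^{-k}\tag{7}$$
on $W\times(K^\times)^{\mathcal K}$.

**Claim 18.** *This makes $(W\times(K^\times)^{\mathcal K},B)$ a chart containing the entries of $\mu(w)$.*

*Proof.* By (5), the fraction in parentheses in (7) can have poles only at primes of sites. By Claim 17 it has none there. As each $A_\theta$ is a UFD, it is polynomial. So (7) defines a ring homomorphism from $B$ to functions. It is injective by Claim 16 and the linear independence of the functions $\tau^{-k}$. Taking $k=0$ shows that $R_\sigma\subseteq B$.

Each $\tau_\kappa$ lies in $B$. The ideal $\tau_\kappa^jB$ is spanned by the elements (6) with $\operatorname{ord}_\kappa F\ge k_\kappa+j$. Thus no nonzero element is divisible by all powers of $\tau_\kappa$.

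The ring $B$ is graded by $\mathbb Z^{\mathcal K}$. Its homogeneous elements outside $\tau_\kappa B$ are those with $\operatorname{ord}_\kappa F=k_\kappa$. They include $1$ and are closed under products. Comparing leading terms in a lexicographic order shows that $B/\tau_\kappa B$ is a domain, so $\tau_\kappa$ is prime.

Inverting all $\tau_\kappa$ gives the UFD $E_\sigma[\tau^{\pm1}]$. By Theorem 7, $B$ is a UFD. By Lemmas 9 and 10, inverting one more element gives a polynomial ring with one element inverted. ∎

**Claim 19.** *For every element (6), the function $F\prod_\kappa D_\kappa^{-k_\kappa}$ on $W$ is definable.*

*Proof.* We build a frame. Label a cut $w=uv$ of a word in $W$, with $u,v$ nonempty, by $([u],[v],j)$. Here $j=1$ if $|u|=1$, and otherwise $j\in\{2,3\}$ has the parity of $|u|$. Label the two outer cuts by $\iota$ and $\omega$. The labels are the vertices. Whenever a letter of type $t'$ occurs between cuts labelled $q$ and $q'$, include an edge $(q,t',q')$ carrying the chart $X_{t'}$.

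The component $j$ excludes self-loops and accepted words of length less than $3$. Along an accepting path, the prefix classes and the values $j$ are correct by induction from the left, and the suffix classes by induction from the right. So the accepted words are exactly the words of $W$ with their labels. The labelling is $\pi$-definable. By Lemmas 11 and 12, it suffices to show that our function is flat.

We first show that the entries of $g(w)$ are flat. Let $0=\mathcal F^0\subset\dots\subset\mathcal F^r=K^r$ be a flag stabilized by $G^\circ$. For a component $c'$, the space $\mathcal F^j\gamma$ is the same for all $K$-points $\gamma$ of $c'$; denote it by $\mathcal F^jc'$. If a word $u$ has middle class entry $c'$, then
$$\mathcal F^jg(u)\subseteq\mathcal F^jc'.\tag{8}$$
Indeed, (8) is a system of polynomial equations on the chart of $u$. It holds where $\delta\neq0$, hence everywhere.

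Put $V_\iota^j=\mathcal F^j$ and $V_\omega^j=\mathcal F^jc$. For another vertex $q$, with prefix class $\sigma'$, put
$$V_q^j=\sum_{u\in W_{\sigma'}}\mathcal F^jQ_s\,\mu(u).$$
Let $V_q=V_q^r$ for all vertices. A letter $x$ acts by $Q_s\mu(x)$ on initial edges, by $\mu(x)P_t$ on final edges, and by $\mu(x)$ on the remaining, inner, edges. This automaton computes $g$. It preserves the filtrations, by (8) in the case of final edges.

Consider an inner edge $(q,t',q')$. Fix a word $u$ in the prefix class of $q$ such that $y\mapsto\delta(uy)$ is a nonzero function on $X_{t'}$. Take $y$ with $\delta(y)\delta(uy)\ne0$. Since $g(y)$ is invertible, $P_{t'}$ is injective on the row space of $\mu(y)$. By (8), the space $V_q^j\mu(y)P_{t'}$ has dimension at most $j$. It contains $\mathcal F^jg(uy)$, which has dimension $j$. Hence $\dim V_q^j\mu(y)=j$ for all $j$, and $\mu(y)$ induces maps of rank at most one on the quotients.

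The relevant $2\times2$ minors thus vanish wherever $\delta(y)\delta(uy)\ne0$, so they vanish identically. Every path of length $3$ contains an inner edge. The automaton is therefore $3$-flat.

Polynomial functions of the first or last letter are computed in dimension one, so they are flat too. Now write $F=F_0/\Delta^m$, where $F_0$ is a polynomial in the entries of $g(w)$ with coefficients in $A_s\otimes A_t$. Then $F_0$ is flat.

The kind of a site is determined by the frame edges at its positions. Together with (5), this shows that $\Delta^{-m}\prod_\kappa D_\kappa^{-k_\kappa}$ is a local product. Here a factor depending on one letter is attached to the pair starting at that letter, or to the last pair if the letter is last. The product with $F_0$ is polynomial by Claim 18, hence flat by Lemma 13. ∎

Claims 18 and 19 complete the proof of Proposition 15. ∎

## 7 From Weighted FO to Solvability

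**Lemma 20.** *Let $f\colon\Sigma^*\to\mathbb F_q$ be definable over $\mathbb F_q$. All languages $f^{-1}(c)$ are recognized by one morphism to a finite monoid whose groups are solvable, with orders divisible only by primes dividing $q(q-1)$.*

*Proof.* We express $\Phi=c$ in first-order logic with modular quantifiers, by induction on $\Phi$. A sum is determined by how often each value occurs, modulo the characteristic. A product is determined by whether $0$ occurs and by how often each other value occurs, modulo $q-1$. Apply Theorem 4 and take the product of the resulting monoids. ∎

**Theorem 21.** *Condition 3 of Theorem 1 implies that $S$ is $K$-solvable.*

*Proof.* Condition 3 is preserved when $R$ is enlarged. We may thus assume that $R$ contains the weights of the minimal automaton, and the coefficients expressing the entries of $\mu(w)$ by functions $f(uwv)$.

Let $h\colon R\to\mathbb F_q$ be a homomorphism. Two words identified by the morphism of Lemma 20 for $h\circ f$ have the same matrix $h(\mu(w))$. Hence:

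> (∗) Every group that is a quotient of a subsemigroup of $h(S)$ is solvable, and all prime factors of its order divide $q(q-1)$.

**Condition (S1).** Take finitely many elements $\gamma_i=Qs_iP$ of some $\Gamma_e$. Enlarge $R$ to contain the entries of $P$, $Q$ and all $\gamma_i^{-1}$. Let $h$ be reduction modulo a maximal ideal of $R$. Its residue field is finite.

We have $Q\,s_ie=\gamma_iQ$, and $h(Q)$ has full row rank. So the finite group generated by the $h(\gamma_i)$ is a quotient of the semigroup generated by the $h(s_ie)$. By (∗) and Theorem 5, it has derived length at most $k(r)$. The maximal ideals of $R$ intersect in $0$, so the same bound holds for the group generated by the $\gamma_i$. As these were arbitrary, it holds for the local group.

**Condition (S2).** Let $\lambda\ne0$ be an eigenvalue of $\mu(w)$. Put $F=\operatorname{Frac}(R)$, and let $L$ be the splitting field over $F$ of the characteristic polynomial of $\mu(w)$. Let $\Lambda\subseteq L^\times$ be the group generated by the conjugates of $\lambda$.

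**Claim 22.** *Let $\ell$ be a prime and $\zeta$ a primitive $\ell$-th root of unity. Let $\varphi$ be an $F$-automorphism of a finite extension of $L(\zeta)$, with $\varphi\zeta\ne\zeta$. Let $h$ be given by Theorem 6 for a ring containing $R$, $\Lambda$, $\zeta$ and $1/\ell$. Then $h(\zeta)$ has order $\ell$, and all elements of $h(\Lambda)$ have order prime to $\ell$.*

*Proof.* We have $\ell\nmid q$, so the root $h(\zeta)$ of the $\ell$-th cyclotomic polynomial has order $\ell$. Since $h(\zeta)^q=h(\varphi\zeta)\ne h(\zeta)$, also $\ell\nmid q-1$. As $\varphi$ fixes $R$, we have $h(R)\subseteq\mathbb F_q$. By (∗), the eventual period of the powers of $h(\mu(w))$ is prime to $\ell$. The orders of its nonzero eigenvalues divide this period. ∎

Let $\sigma\in\operatorname{Gal}(L/F)$ have order $n$, and put $\rho=\sigma(\lambda)/\lambda$. Suppose that $\rho$ is not a root of unity. Since $L$ is finitely generated, for all large primes $\ell$ the element $\rho$ is not an $\ell$-th power in $L$, and $[L(\zeta):L]=\ell-1$. Choose such a prime with $\ell\equiv1\pmod n$.

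Then $\sigma$ is diagonalizable on the $\mathbb F_\ell$-space $L^\times/L^{\times\ell}$, and it does not fix the class of $\lambda$. So this class has a nontrivial component for some eigenvalue $c\not\equiv1$, where $c^n\equiv1\pmod\ell$. The projection onto the eigenspace is a polynomial in $\sigma$. We thus obtain $\eta\in\Lambda$, not an $\ell$-th power in $L$, with
$$\sigma\eta=\eta^c\,b^\ell\qquad\text{for some }b\in L.$$
As $[L(\zeta):L]$ is prime to $\ell$, the element $\eta$ is not an $\ell$-th power in $L(\zeta)$ either.

Let $\xi^\ell=\eta$. The field $L(\zeta,\xi)$ has automorphisms $\varphi$ and $\psi$ given by
$$\varphi|_L=\sigma,\quad\varphi\zeta=\zeta^c,\quad\varphi\xi=\xi^cb,\qquad\qquad\psi|_{L(\zeta)}=\mathrm{id},\quad\psi\xi=\zeta\xi.$$
They commute, $\varphi^n$ fixes $L(\zeta)$, and $\psi^n\ne\mathrm{id}$. Replacing $\varphi$ by $\varphi\psi$ if necessary, we may assume that $\varphi^n\xi=\zeta^a\xi$ with $\ell\nmid a$.

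Apply Claim 22 to $\varphi$ and a ring that also contains $\xi$. Since $h(\eta)$ has order prime to $\ell$, one of its powers is an $\ell$-th root of it. Hence $h(\xi)=h(\zeta^i\eta^j)$ for some $i,j$. As $\varphi^n$ fixes $\zeta^i\eta^j$, we get $h(\xi)^{q^n}=h(\xi)$. But $h(\xi)^{q^n}=h(\varphi^n\xi)=h(\zeta)^ah(\xi)$ and $h(\xi)\neq0$, a contradiction.

So $\rho$ is a root of unity. Suppose that a prime $\ell\notin\pi$ divides its order. Then $\Lambda$ contains a primitive $\ell$-th root of unity $\zeta$. Since $\zeta\notin F$, some element of $\operatorname{Gal}(L/F)$ moves it, and this contradicts Claim 22.

Thus every $\sigma(\lambda)/\lambda$ has order a $\pi$-number. If $m$ is the least common multiple of these orders, then $\lambda^m\in F\subseteq K$. ∎

*Proof of Theorem 1.* For 1 ⇒ 3, let $R$ be generated by the constants of a defining sentence, and apply $h$ to these constants. Theorem 21 gives 3 ⇒ 2. Theorem 14, with $X=\Sigma$, gives 2 ⇒ 1. ∎

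Over an algebraically closed field, (S2) is automatic. Over $\mathbb Q$, it is (S1) that can be dropped. This is a variant of a theorem of Bernik [5] on groups with spectrum in a finitely generated field.

**Corollary 23.** *A recognizable series over $\mathbb Q$ is definable over $\mathbb Q$ if and only if every eigenvalue $\lambda$ of every matrix $\mu(w)$ of its minimal automaton satisfies $\lambda^{2^k}\in\mathbb Q$ for some $k$.*

*Proof.* We show that (S2) implies (S1). Let $\Gamma$ be a finitely generated subsemigroup of some $\Gamma_e$, with Zariski closure $G$. Take $n$ from Lemma 10(1) and a prime $p$ with $\Gamma\subseteq\mathrm{GL}_r(\mathbb Z_p)$.

The $p$-adic closure of $\Gamma$ is a compact group, hence a $p$-adic Lie group [27]. By compactness of $\mathbb Z_p$, the $n$-th powers of its elements have all eigenvalues in $\mathbb Q_p$. Taking logarithms near the identity, we see that all elements of its Lie algebra have their eigenvalues in $\mathbb Q_p$. The same then holds for their adjoint maps.

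A nonzero Levi subalgebra would therefore be split and contain $\mathfrak{sl}_2(\mathbb Q_p)$. But the adjoint map of $\left(\begin{smallmatrix}0&1\\p&0\end{smallmatrix}\right)$ has the eigenvalue $2\sqrt p$. So the Lie algebra is solvable, and the Lie group has a solvable subgroup of finite index. Thus $G^\circ$ is solvable.

By Lemma 10(2), $G/G^\circ$ is a $2$-group, so $G$ is solvable. The uniform bound of Theorem 5 now gives (S1). ∎

## 8 Decidability and Complexity

Condition (S1) involves infinitely many local groups. We show that it suffices to examine an explicit finite family of them.

*Proof of Theorem 2.* Minimize the automaton and let $d$ be its dimension. Call a nonzero $e\in S$ *good* if its local group is solvable and all eigenvalues of elements of $\Gamma_e$ are $\pi$-radicals.

The monoid $S$ is $K$-solvable if and only if all nonzero $e$ are good. To recover (S2) for $s\in S$, take a power of two $n\ge d$. If $e=s^n=PQ$ is nonzero, then $QP\in\Gamma_e$, and its eigenvalues are the nonzero eigenvalues of $s^n$.

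Put $N=\prod_{i=1}^d(2^i-1)(3^i-1)$, and let $N'$ be the largest $\pi$-number dividing $N$. The next claim follows Minkowski's argument for finite matrix groups.

**Claim 24.** *If $G$ is the Zariski closure of a nonempty $\Gamma_e$, then $m=|G/G^\circ|$ divides $N$.*

*Proof.* Choose a finitely generated subgroup of $G\cap\mathrm{GL}_r(\mathbb Q)$ meeting every component. Choose a polynomial over $\mathbb Q$ in the entries and $1/\det$ that is $1$ on $G^\circ$ and $0$ on the other components. For large primes $p$, both can be reduced modulo $p$. The polynomial shows that the kernel of reduction lies in $G^\circ$. So $m$ divides $|\mathrm{GL}_r(\mathbb F_p)|$, and hence $\prod_{i\le r}(p^i-1)$. By Dirichlet's theorem, we can take $p\equiv2$ modulo the odd part of $m$ and $p\equiv3$ modulo its $2$-part. ∎

Let $k=k(d)$ be as in Theorem 5. By Lemma 10 and Claim 24, an element $e$ is good if and only if

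- **(a)** the elements of $\Gamma_e$ satisfy the commutator law for derived length $k$, and
- **(b)** their $N'$-th powers are simultaneously triangularizable over $K$.

For (a), note that a law holding on $\Gamma_e$ holds on its Zariski closure. The law has $2^k$ variables and length $4^k$, both polynomial in $d$.

Let $D=N+2d\cdot4^k$. A *test set* is a finite subset $U\subseteq S$ such that every polynomial of degree at most $D$ in the matrix entries that vanishes on $U$ vanishes on $S$. Equivalently, the vectors of monomials of degree at most $D$ have the same span on $U$ as on $S$.

Conditions (a) and (b) need only be checked on the invertible matrices $QsP$ with $s\in U$. For (a), clear denominators, multiply by the determinants, and extend the resulting identities from $U$ to $S$ one variable at a time. For (b), fix a triangularizing basis, and multiply each entry of $(QsP)^{N'}$ that must vanish by $\det(QsP)$.

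A *test element* is a nonzero matrix $e_j$ with $j\le d$, where $e_0=1$ and $e_{i+1}=e_is_ie_i$ with $s_i\in U$.

**Claim 25.** *If all test elements are good, then all nonzero elements of $S$ are good.*

*Proof.* Let $e'=P'Q'$ have rank $r'$. We may assume $\Gamma_{e'}\ne\emptyset$. Let $I$ be the set of $s\in S$ such that $Q'usvP'$ is invertible for some $u,v\in S$. Then $1\in I$ and $0\notin I$.

Consider a test element $e=PQ\in I$, and let $G$ be the closure of $\Gamma_e$. For each component $c$ of $G$, let $L_c$ be the $K$-span of $\Gamma_e\cap c$. Let $L$ be the union of these spaces, which is empty if $\Gamma_e$ is. We look for $e$ such that
$$ese\in I\ \Longrightarrow\ QsP\in L\qquad\text{for all }s\in S.\tag{9}$$

Suppose that (9) fails for $s$. By Claim 24, some product $\psi$ of at most $N$ linear forms vanishes on $L$ but not at $QsP$. For suitable $u,v$ we then have
$$\psi(QsP)\cdot\det(Q'u\,ese\,vP')\ne0.$$
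The left side has degree at most $D$ in $s$, so it is nonzero for some $s\in U$. For this $s$, the matrix $QsP$ lies outside $\Gamma_e$ and is therefore singular. So $ese\in I$ has smaller rank than $e$. Starting from $e_0=1$, we reach a test element satisfying (9) in fewer than $d$ steps.

For this element, choose $u,v$ such that $\gamma_0=Q'uevP'$ is invertible. Put $Y=Q'uP$ and $Z=QvP'$, so that $YZ=\gamma_0\in\Gamma_{e'}$. For $\gamma=Q'sP'\in\Gamma_{e'}$ we have
$$Z\gamma Y=Q(ve'se'u)P,\qquad Y(Z\gamma Y)Z=\gamma_0\gamma\gamma_0.$$
The last matrix is invertible, so (9) gives $Z\gamma Y\in L$. Moreover, $Z\gamma Y$ preserves the row space of $Y$, and acts on it by $\gamma_0\gamma$ in the basis of rows of $Y$.

Since $L_cL_{c'}\subseteq L_{cc'}$, the pairs $(\gamma_0\gamma,c)$ with $Z\gamma Y\in L_c$ form a subsemigroup of $\mathrm{GL}_{r'}(K)\times G/G^\circ$. As $e$ is good, $L_{G^\circ}$ stabilizes a complete flag over $K$. So the pairs with $c=G^\circ$ stabilize a common complete flag of $K^{r'}$. The Zariski closure of our semigroup is thus an extension of a triangular group by a subgroup of the solvable $\pi$-group $G/G^\circ$.

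The set $\gamma_0\Gamma_{e'}$ is dense in the closure of $\Gamma_{e'}$. That closure is therefore solvable, and its $|G/G^\circ|$-th powers stabilize the flag. So $e'$ is good. ∎

**Claim 26.** *Whether all test elements are good can be decided in polynomial space, for a suitable test set.*

*Proof.* An NC computation on an input of exponential size needs only polynomial space. By recomputing output bits on demand, we may compose polynomially many such computations, provided all outputs have exponential size.

The monomial vectors have dimension at most $M=(D+1)^{d^2}=2^{\operatorname{poly}(d)}$. If words of length at most $n$ and words of length at most $n+1$ give the same span, the span never grows again. So words of length at most $M$ suffice.

Start from $U_0=\{1\}\cup\mu(\Sigma)$. Obtain $U_{j+1}$ from the product set $U_jU_j$ by selecting a basis of the monomial vectors, using rank computations. Fixing one factor at a time shows that $U_j$ gives the same span as all words of length at most $2^j$. After $\lceil\log_2M\rceil$ rounds we have a test set $U$ of exponential size, whose entries have exponentially many bits.

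A test element, and an instance of the law in (a), are described by polynomially many indices into $U$. We enumerate and check them all.

For (b), we use a form of McCoy's theorem [24]. A family of $r\times r$ matrices is simultaneously triangularizable over $K$ if and only if each member has all its eigenvalues in $K$, and $\operatorname{tr}((AB-BA)C)=0$ for all members $A,B$ and all products $C$ of at most $r^2$ members. Each instance again needs polynomially many indices. Whether a rational polynomial has only real roots, or only rational roots, can be read off root approximations of polynomial precision. These are computable in NC [19]. ∎

This proves the upper bound. We turn to hardness.

By Theorem 4 and Lemmas 11 and 20, the characteristic function of a regular language is definable over $\mathbb C$ if and only if the language is definable in first-order logic with modular quantifiers. This property of deterministic automata is PSPACE-hard [16].

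For $\mathbb Q$ and $\mathbb R$ we follow Cho and Huynh [9], who showed that nonemptiness of intersection is PSPACE-hard for aperiodic deterministic automata $\mathcal A_1,\dots,\mathcal A_p$. By repeating automata, we may assume that $p$ is an odd prime. Take their disjoint union, and let a new letter $\#$ lead from the final states of each automaton to the initial state of the next, cyclically. The initial state of $\mathcal A_1$ is the only initial and the only final state of the result.

If all $\mathcal A_i$ accept some word $u$, then $(u\#)^n$ is accepted exactly when $p$ divides $n$. So $\mu(u\#)$ has a primitive $p$-th root of unity as an eigenvalue, and (S2) fails.

Otherwise the automaton is aperiodic, so its language is first-order definable. Indeed, let $w$ contain $m>0$ letters $\#$. If $p\nmid m$, a run on $w^{p+1}$ would make every $\mathcal A_i$ accept the same factor, so there is no such run. If $p\mid m$, a run on $w$ ends in the automaton where it started, in a state depending only on that automaton. Hence $w^2$ and $w^3$ act alike. Words without $\#$ are covered by the assumption. ∎

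*Proof of Theorem 3.* If $f$ is definable over $\mathbb C$, then by Theorem 1 it is definable over $\overline{\mathbb Q}$. So it has a sentence with constants in $\mathbb Z[\vartheta,1/m]$, for an algebraic integer $\vartheta$ and an integer $m\geq 1$. Replace $\vartheta$ and $1/m$ by indeterminates. Evaluating the sentence then takes a constant number of rounds of iterated sums and products of integer polynomials, of polynomial degree and bit length. Afterwards we clear denominators, reduce modulo the minimal polynomial of $\vartheta$, and divide by a power of $m$. All these operations are in DLOGTIME-uniform $\mathsf{TC}^0$ [13].

If $f$ is not definable over $\mathbb C$, then (S1) fails. The proof of (S1) in Theorem 21 can be carried out with $R\subseteq\mathbb Q$. It then uses only that the regular languages $\{w\mid f(w)\equiv i\bmod p\}$ have no nonsolvable groups in their syntactic monoids. So one of these monoids contains a nonsolvable group, and the corresponding language is $\mathsf{NC}^1$-complete [1, 2]. ∎

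## 9 Examples

The first example shows that nested products define more recognizable series than the restricted logic does.

**Example 27.** Let $f(a^{n_1}b\cdots a^{n_k}b)=\prod_{i<k}(n_i+n_{i+1})$, and let $f$ be $0$ on words not ending in $b$. This series is recognizable: a run selects, for every two adjacent blocks, one letter $a$ in their union. It is defined by a product of sums.

No polynomially ambiguous automaton over $K$ computes $f$. In a trim automaton of this kind, each nontrivial strongly connected component of the graph of runs on a word $w$ is a single cycle. So every nonzero eigenvalue of the matrix of $w$ is a root of a product of transition weights, and all these eigenvalues lie in a multiplicative group of finite rank. But $f((a^nb)^k)=(2n)^{k-1}$, so every $2n$ with $n\geq1$ is an eigenvalue. By [12], $f$ is not definable in the restricted logic.

**Example 28.** The Fibonacci series $f(a^n)=F_n$ is shown in [12] to lie outside the restricted logic over $\mathbb N$. Its eigenvalue $(1+\sqrt5)/2$ has no rational positive power. So $f$ is not definable over $\mathbb N$ or $\mathbb Q$ at any nesting depth. It is definable over $\mathbb R$.

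**Example 29.** The series $f(a^n)=\operatorname{Re}(3+4\mathrm i)^n$ is definable over $\mathbb C$. It is not definable over $\mathbb R$, because $(3+4\mathrm i)/(3-4\mathrm i)$ is not a root of unity. In contrast, $\operatorname{Re}(1+\mathrm i)^n$ is definable over $\mathbb Q$, since $(1\pm\mathrm i)^4=-4$.

**Example 30.** Let $\mu(a)=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\mu(b)=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, and let $f(w)$ be the upper left entry of $\mu(w)$. This automaton is minimal, and it is aperiodic in the sense of [12]. Its local group at the identity is $\mathrm{SL}_2(\mathbb Z)$. Hence $f$ is not definable over any field of characteristic zero, and evaluating it is $\mathsf{NC}^1$-hard.

## 10 Conclusion

Over a field of characteristic zero, definability in full weighted first-order logic can be read from the minimal automaton. Solvability takes the place of aperiodicity, and the roots of unity in the field determine which eigenvalues are allowed. For rational inputs the criterion is PSPACE-complete over $\mathbb Q$, $\mathbb R$ and $\mathbb C$. Over $\mathbb C$ it also separates evaluation in $\mathsf{TC}^0$ from $\mathsf{NC}^1$-hardness.

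Our conditions are necessary for definability over $\mathbb Z$ and $\mathbb N$, but we do not obtain a characterization there, since the construction uses subtraction and rational constants. Fields of positive characteristic also remain open. There, reduction to finite fields does not detect inseparability, and the structure theory used in Lemma 10 needs to be replaced.
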